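\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage{fullpage}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\cpt}{\mathbb K}
\newcommand{\dlim}{\varinjlim}
\newcommand{\ilim}{\varprojlim}
\newcommand{\map}{\rightarrow}
\def\C{\textup{C}}
\def\K{\textup{K}}
\def\HL{\textup{HL}}
\def\ch{\textup{ch}}
\def\biv{\textup{biv}}
\def\id{\mathrm{id}}
\def\Ad{\operatorname{Ad}}
\def\skk{\text{$\sigma$-$\textup{kk}$}}
\def\sC{\text{$\sigma$-$C^*$}}
\def\prot{\hat{\otimes}}
\def\grot{\hat{\otimes}_\pi}
\def\cE{\mathcal E}
\def\cY{\mathcal Y}
\def\fC{\mathfrak C}
\def\fS{\mathfrak S}
\def\fT{\mathfrak T}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[A direct bivariant character]{A direct construction of the bivariant Chern--Connes type character of $\sC$-algebras}
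\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of Mahanta's theorem that the bivariant $\K$-theory of separable $\sC$-algebras has a multiplicative character with values in the bivariant local cyclic homology of the stabilized algebras. The character is defined by a formula. We use only those formal properties of local cyclic homology that hold for all Fr\'echet algebras. Neither the universal property of bivariant $\K$-theory nor the continuous homotopy invariance theorem for local cyclic homology is needed.
\end{abstract}

\begin{center}
{\bf Introduction}
\end{center}

Countable inverse limits of $C^*$-algebras, or $\sC$-algebras, are the function algebras of spaces like $SU(\infty)$ and of their twisted versions. Following a scheme of Cuntz \cite{CunGen}, Mahanta \cite{Mah} equipped the separable ones with a bivariant $\K$-theory $\skk$. His main theorem provides a multiplicative character from this theory to bivariant local cyclic homology $\HL$. Such characters were constructed for $C^*$-algebras by Puschnigg \cite{Pus} and, equivariantly, by Voigt \cite{Voi}. For strongly nuclear bornological algebras see the recent work of Datta--Mukherjee \cite{DatMuk}. The obstacle in the case of $\sC$-algebras is that their elements may have unbounded spectrum. So they are not locally multiplicative in general, and the approximation theorems of local cyclic homology \cite[Chapter 6]{Mey} do not apply to them directly.

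The proof in \cite{Mah} rests on excision and on two further theorems. The first is the universal property of $\skk$, which involves its long exact sequences and Bott periodicity. The second is the continuous homotopy invariance of $\HL$ on $\sC$-algebras. This is the subject of a separate article \cite{MahHom}, which uses Meyer's theory of approximate local homotopy equivalences together with spectral radius estimates. The remaining step, which includes the products of odd classes, is referred to the arguments of \cite{CunBiv}. The purpose of this note is to dispense with both theorems and to carry out that step in full.

\begin{thm}[see Theorem \ref{main} below]
For separable $\sC$-algebras $A,B$ there are additive maps
$$\ch^\biv_*:\skk_*(A,B)\cong\skk_*(\cpt\prot A,\cpt\prot B)\map\HL_*(\cpt\prot A,\cpt\prot B),\qquad *\in\ZZ/2,$$
which are natural in $A$ and $B$ and respect composition products in all degrees.
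\end{thm}

An element of $\skk$ is represented by a $*$-homomorphism $\alpha:J^nA\map\cpt\prot B$. For stable $B$ its character is a constant times the composite of $\alpha$ with $n$ boundary maps. This formula is the one that Cuntz uses in periodic cyclic homology \cite{CunBiv,CunBott}, and it is multiplicative because boundary maps are natural. What needs proof is that it is well defined, which amounts to two identities. The article is organized accordingly.

In Section \ref{prelim} we state the four properties of $\HL$ that we take from the literature. None of them concerns $\sC$-algebras, continuous homotopies or $\K$-theory.

In Section \ref{homotopy} we prove the first identity: homotopic homomorphisms have the same class {\em after stabilization}. This is weaker than the theorem of \cite{MahHom}, but it suffices, and it follows by cutting dyadic intervals in half. The phenomenon is Higson's automatic homotopy invariance \cite{Hig}. The dyadic argument is not ours; see Cuntz--Meyer--Rosenberg \cite[Chapter 3]{CMR} and Abadie--Corti\~nas \cite[Theorem 7.4.1]{AbaCor}. Our point is that it can take the place of all the analysis in the present problem, and we give it in full.

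In Section \ref{bott} we prove the second identity: the Bott map acts by a scalar that does not depend on the algebra. Cuntz obtains the periodic analogue from the exterior product \cite{CunBott}. We need only a small part of that product. It is supplied by the shuffle formula \cite{GetJon,Lod}, with an estimate as in \cite{Uuy}, and this does not require local multiplicativity.

In Section \ref{character} we recall the definition of $\skk$ and prove the theorem.

\vspace{3mm}
\noindent
{\bf Conventions:} A Fr\'echet algebra is a countable inverse limit of Banach algebras, and $A^+$ is $A$ with a unit adjoined. Homomorphisms are continuous, and extensions have continuous linear sections. We write $\grot$ for the projective tensor product and $\prot$ for the maximal $\sC$-tensor product. Let $\cpt$ be the compact operators on $H=\ell^2(\NN)$, and let $e$ be the projection onto the first basis vector. We abbreviate $\cpt A=\cpt\prot A$ and $\cpt f=\id\otimes f$, and we define $\iota_A:A\map\cpt A$ by $\iota_A(a)=e\otimes a$. We fix a unitary $H\otimes H\map H$ and denote by $\mu$ the induced isomorphisms $\cpt\cpt A\map\cpt A$. Products in $\HL$ are written from right to left, like composites of maps.

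\section{Local cyclic homology via entire chains}\label{prelim}

\subsection{Preliminaries}
Let $A$ be a Fr\'echet algebra. A compact disk $S\subset A$ is the unit ball of a Banach space $A_S$. Consider the Banach spaces of differential forms
$$\Omega^0_S=A_S,\qquad \Omega^n_S=(\CC\oplus_1 A_S)\grot A_S^{\grot n}\quad(n\geq1).$$
Let $\cE(A)_S$ be the Banach space of sequences $\omega_n\in\Omega^n_S$ with $\sum_n\|\omega_n\|/\lfloor n/2\rfloor!<\infty$. As $S$ varies, these form a $\ZZ/2$-graded complex $\cE(A)$ of ind-Banach spaces. Its differential is the sum $\mathsf b+\mathsf B$ of the Hochschild and Connes operators.

Call a complex of ind-Banach spaces locally contractible if every chain map to it from a complex of Banach spaces is null-homotopic. Dividing the homotopy category by these complexes gives the local homotopy category, and $\HL_*(A,B)$ is the graded group of morphisms $\cE(A)\map\cE(B)$ in it. The definition in \cite{Mah} uses the $\mathcal X$-complex of the analytic tensor algebra, which is naturally homotopy equivalent to $\cE(A)$ by \cite[Theorem 5.38]{Mey}. A homomorphism $f:A\map B$ has a class $[f]\in\HL_0(A,B)$.

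The following facts are proved in \cite[Chapter 5]{Mey}; for the last three see Theorems 5.45, 5.65 and 5.77 there.

\begin{thm}[Meyer]\label{formal}
On the category of all Fr\'echet algebras the following hold.
\begin{itemize}
\item[(H1)] The projection $\chi:\cE(\CC)\map\CC$ to degree zero is a homotopy equivalence.
\item[(H2)] Smoothly homotopic homomorphisms have the same class.
\item[(H3)] The two corner embeddings $B\map M_2(B)$ have invertible classes.
\item[(H4)] Let $0\map I\map E\map Q\map0$ be an extension, and let $\cE(E:Q)$ be the mapping fibre of $\cE(E)\map\cE(Q)$. Then the canonical map $\cE(I)\map\cE(E:Q)$ is invertible in the local homotopy category.
\end{itemize}
\end{thm}

By (H1), $\HL_0(\CC,\CC)=\CC$, and $\HL_*(\CC,D)$ is the homology of the complex of vector spaces $\dlim_S\cE(D)_S$. By (H4), the odd map $\cE(Q)\map\cE(E:Q)$ defines a boundary class $\partial_E\in\HL_1(Q,I)$. It is natural for morphisms of extensions and yields six-term exact sequences. If the extension is split by a homomorphism, then the inclusion and the splitting identify $\cE(E)$ with $\cE(I)\oplus\cE(Q)$ in the local homotopy category. We refer to this as {\em split exactness}. In particular, the inclusions $i_k$ and projections $p_k$ of a finite direct sum of algebras satisfy
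\begin{equation}\label{sum}
\textstyle\sum_k[i_k][p_k]=1.
\end{equation}

\subsection{Orthogonal sums and isometries}
The next lemma is standard.

\begin{lem}\label{inner}
\begin{itemize}
\item[(a)] If $f,g:A\map B$ have orthogonal ranges, then $[f+g]=[f]+[g]$.
\item[(b)] Let $w,w^*$ be continuous multipliers of $B$ with $w^*w=1$, and put $\Ad w(x)=wxw^*$. Then $[\Ad w]=1$ in $\HL_0(B,B)$.
\item[(c)] For every $\sC$-algebra $B$ the class $[\iota_{\cpt B}]$ is invertible, with inverse $[\mu]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Factor $f+g$ through the diagonal map $A\map A\oplus A$ and insert \eqref{sum}.

(b) The endomorphism $\theta=\Ad\operatorname{diag}(1,w)$ of $M_2(B)$ and the corner embeddings $j_1,j_2$ satisfy $\theta j_1=j_1$ and $\theta j_2=j_2\Ad w$. By (H3), the first equation gives $[\theta]=1$, and then the second gives $[\Ad w]=1$.

(c) The map $\mu$ is an isomorphism, and $\mu\iota_{\cpt B}=\Ad w$ for an isometry $w$ of $H$.
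\end{proof}

\section{Homotopy invariance via dyadic intervals}\label{homotopy}

We use the difference classes of Cuntz's quasi-homomorphisms. Let $I$ be a closed ideal in a Fr\'echet algebra $M$, and let $f,g:A\map M$ be homomorphisms that agree modulo $I$. The algebra
$$E=\{(x,a)\in M\oplus A\,:\,x-f(a)\in I\}$$
is an extension of $A$ by $I$, split both by $(f,\id)$ and by $(g,\id)$. By split exactness there is a unique class $[f,g]\in\HL_0(A,I)$ whose image in $\HL_0(A,E)$ is $[(f,\id)]-[(g,\id)]$. It has three properties.
\begin{itemize}
\item[(D1)] $[f,g]+[g,h]=[f,h]$, since all three pairs define the same algebra $E$.
\item[(D2)] If $u:M\map M'$ maps $I$ into $I'$, then $[u|_I][f,g]=[uf,ug]$. To see this, apply $u\oplus\id$ to $E$.
\item[(D3)] If $I=M$, then $[f,g]=[f]-[g]$. To see this, apply the projection $E\map M$.
\end{itemize}

\begin{prop}\label{dyadic}
If $f_0,f_1:A\map B$ are homotopic $*$-homomorphisms of $\sC$-algebras, then $[\iota_B][f_0]=[\iota_B][f_1]$ in $\HL_0(A,\cpt B)$.
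\end{prop}

\begin{proof}
Let $h:A\map\C([0,1],B)$ be a homotopy. Let $V$ be the set of dyadic intervals $[k2^{-n},(k+1)2^{-n}]\subset[0,1]$. Consider the Fr\'echet algebra $M=\ell^\infty(V,B)$ of bounded families and its closed ideal $I=c_0(V,B)$. Evaluating $h$ at the left endpoint, the midpoint and the right endpoint of each interval gives homomorphisms $l,m,r:A\map M$. They agree modulo $I$, because each $h(a)$ is uniformly continuous and only finitely many intervals exceed a given length.

Every interval other than $[0,1]$ is either the left half $v_-$ or the right half $v_+$ of a unique $v\in V$. Hence $M\cong B\oplus M\oplus M$ and $I\cong B\oplus I\oplus I$, with projections
$$p_0(x)=x([0,1]),\qquad p_\pm(x)(v)=x(v_\pm).$$
The projections $p_0,p_-,p_+$ send the pair $(l,r)$ to $(f_0,f_1)$, $(l,m)$ and $(m,r)$ respectively. Let $i_0,i_-,i_+$ be the inclusions of the summands of $I$. Then \eqref{sum}, (D2) and (D3) give
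$$[l,r]=[i_0]\bigl([f_0]-[f_1]\bigr)+[i_-][l,m]+[i_+][m,r].$$

Identify $H$ with $\ell^2(V)$ so that $[0,1]$ labels the first basis vector. Let $d:I\map\cpt B$ be the embedding as diagonal matrices. Then $di_0=\iota_B$ and $di_\pm=\Ad w_\pm\circ d$, where $w_\pm$ is the isometry induced by $v\mapsto v_\pm$. So $[d][i_\pm]=[d]$ by Lemma \ref{inner}(b), and
$$[d][l,r]=[\iota_B]\bigl([f_0]-[f_1]\bigr)+[d]\bigl([l,m]+[m,r]\bigr).$$
By (D1) the last term equals the left-hand side.
\end{proof}

\section{The Bott relation via shuffle products}\label{bott}

\subsection{Multiplication by a cycle}
Let $R$ and $R'$ be unital algebras. Take normalized Hochschild chains $\xi$ of $R$ and $\omega$ of $R'$, of degrees $p$ and $q$. Their shuffle product and their cyclic shuffle product are normalized chains of $R\otimes R'$, of degrees $p+q$ and $p+q+2$. For elementary tensors, they are signed sums of
$$\binom{p+q}{p}\qquad\text{and}\qquad\frac{(p+q+2)!}{2\,p!\,q!}$$
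elementary tensors respectively. Each entry of these is $1$, an entry of $\xi$ or of $\omega$, or the tensor product of their leading entries. We write $\xi\times\omega$ for the sum of the two products. It is natural for unital homomorphisms, it satisfies $1\times\omega=\omega$ when $R=\CC$, and it is a chain map for $\mathsf b+\mathsf B$. These are purely algebraic facts; see \cite[\S4.3]{Lod}, and \cite[\S3]{Uuy} for the number of terms.

\begin{lem}\label{shuffle}
Fix a Fr\'echet algebra $A$. For all Fr\'echet algebras $D$ there are linear maps $\tau:\HL_*(\CC,D)\map\HL_*(A,D\grot A)$ such that
$$\tau([f]x)=[f\otimes\id]\tau(x),\qquad\tau(\partial_Ex)=\partial_{E\grot A}\tau(x),\qquad\tau(1_\CC)=1_A$$
for all homomorphisms $f$ and extensions $E$.
\end{lem}

\begin{proof}
Write $D^+\grot A^+=U^+$, where $U=D\oplus A\oplus(D\grot A)$ as a vector space. Both $D$ and $A$ are retracts of the algebra $U$, and each retraction kills the other subalgebra. Hence
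$$\cE(U)=\cE(D)\oplus\cE(A)\oplus\cY(D),$$
where $\cY(D)$ is the joint kernel of the retractions. Apply split exactness to the ideals $D\grot A\subset D^+\grot A\subset U$, with successive quotients $A$ and $D$. It shows that the natural map $j:\cE(D\grot A)\map\cY(D)$ is invertible in the local homotopy category.

The normalized complex of $D^+$ is the direct sum of $\CC$ and the differential forms over $D$. So $\times$ takes forms over $D$ and $A$ to forms over $U$. We check that it is bounded. Given compact disks $S\subset D$ and $S'\subset A$, choose a compact disk $S''\subset U$ containing $S$, $S'$ and all $s\otimes s'$ with $s\in S$, $s'\in S'$. Take elementary forms of degrees $p$ and $q$ with entries in $S$ and $S'$, allowing $1$ as a leading entry. For $n=p+q$ and $n=p+q+2$, the part of their product in degree $n$ has at most $4^n$ terms, each of norm at most $4^{-n}$ in $\Omega^n_{4S''}$. Since $\lfloor p/2\rfloor!\,\lfloor q/2\rfloor!\leq\lfloor n/2\rfloor!$, the bilinear map
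$$\times:\cE(D)_S\times\cE(A)_{S'}\map\cE(U)_{4S''}$$
has norm at most $2$. It takes values in $\cY(D)$, by naturality for the maps $D\map0$ and $A\map0$.

For a class $x$ represented by a cycle $\xi$ we put $\tau(x)=j^{-1}\circ(\xi\times-)$. Homologous cycles give homotopic maps, so $\tau$ is well defined. Both $j$ and $\times$ are natural in $D$ at the level of chains. This gives the first identity, and it shows that $j$ and $\times$ pass to mapping fibres. The equation $\partial_E[\xi]=[\eta]$ means that $\xi$ and $\eta$ become homologous in $\cE(E:Q)$. Then $\xi\times-$ and $\eta\times-$ become homotopic as maps to the mapping fibre of $\cY(E)\map\cY(Q)$. Applying $j^{-1}$ gives the second identity.

Finally let $D=\CC$, and let $\rho:D^+\map\CC$ be the unital homomorphism extending $\id_D$. The map $\rho\otimes\id:U^+\map A^+$ induces a map of normalized complexes. Discarding the summand $\CC$ of the target, we get a chain map $\pi:\cY(\CC)\map\cE(A)$ with $\pi j=\id$. The normalized complex of the unital algebra $\CC$ is $\CC$ in degree zero, and $\rho$ sends $\xi$ to $\chi(\xi)$. Therefore $\pi(\xi\times\omega)=\chi(\xi)\omega$, which is the third identity.
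\end{proof}

\subsection{The cone and Toeplitz extensions}
Let $v$ be the unilateral shift on $H$, so that $e=1-vv^*$. Let $\fT_0$ be the reduced Toeplitz $C^*$-algebra, that is, the ideal of $C^*(v)$ of operators whose symbol vanishes at $1\in S^1$. We parametrize the circle by $\exp(2\pi it)$. Every $\sC$-algebra $A$ has a cone extension and a Toeplitz extension,
$$0\map A(0,1)\map A(0,1]\map A\map0,\qquad 0\map\cpt A\map\fT_0\prot A\map A(0,1)\map0,$$
where $A(0,1)=\C_0((0,1))\prot A$ and $A(0,1]=\C_0((0,1])\prot A$. Let $\beta_A\in\HL_0(A,\cpt A)$ be the composite of their boundary classes.

\begin{prop}\label{scalar}
There is a number $c\in\CC$ such that $c\,\beta_A=[\iota_A]$ for all $\sC$-algebras $A$.
\end{prop}

\begin{proof}
Put $\fC=\{f\in\C^\infty[0,1]:f(0)=0\}$ and $\fS=\{f\in\fC:f(1)=0\}$. Let $\fT$ be the pullback of $\fT_0\map\C_0((0,1))$ along $\fS\map\C_0((0,1))$. We get extensions of Fr\'echet algebras
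$$0\map\fS\map\fC\map\CC\map0,\qquad0\map\cpt\map\fT\map\fS\map0.$$

The algebra $\fT^+$ contains $v$ and $v^*$. Regard its idempotents as homomorphisms $\CC\map\fT^+$. Lemma \ref{inner} gives $[1]=[e]+[vv^*]=[e]+[1]$, so $[e]=0$ in $\HL_0(\CC,\fT^+)$. By split exactness, $[\iota_\CC]$ already maps to zero in $\HL_0(\CC,\fT)$. Hence $[\iota_\CC]=\partial_\fT y$ for some $y\in\HL_1(\CC,\fS)$. The homotopy $f(t)\mapsto f(st)$ and (H2) give $\HL_*(\CC,\fC)=0$. So $y=\partial_\fC c$ for some $c\in\HL_0(\CC,\CC)=\CC$.

Applying $\tau$ to the equation $[\iota_\CC]=c\,\partial_\fT\partial_\fC$, we obtain
$$[\iota_\CC\otimes\id]=c\,\partial_{\fT\grot A}\,\partial_{\fC\grot A}\quad\text{in }\HL_0(A,\cpt\grot A).$$
The canonical maps from projective to $\sC$-tensor products send the extensions $\fC\grot A$ and $\fT\grot A$ to the cone and Toeplitz extensions of $A$. The assertion follows from the naturality of boundary classes.
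\end{proof}

\section{The bivariant Chern--Connes type character}\label{character}

\subsection{The groups $\skk$}
We recall the definition from \cite{CunGen,Mah}. From now on all algebras are separable $\sC$-algebras, presented as $A=\ilim A_n$ with surjective connecting maps. A linear map $A\map B$ is called cpc if each composite $A\map B_m$ factors through a completely positive contraction on some $A_n$.

Let $TA_n$ be the universal $C^*$-algebra generated by a cpc image of $A_n$, and put $TA=\ilim TA_n$. Passing to the limit, one sees that every cpc map $A\map B$ factors uniquely as the canonical cpc map $A\map TA$ followed by a $*$-homomorphism. The identity of $A$ thus gives a functorial extension $0\map JA\map TA\map A\map0$.

If $0\map I\map E\map Q\map0$ has a cpc section $s$, then $s$ induces a morphism of extensions $TQ\map E$. Its restriction $\gamma_E:JQ\map I$ is the classifying map. Using the section $\id\otimes s$ for $\cpt E$, the uniqueness of factorizations gives
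\begin{equation}\label{class}
\gamma_{\cpt E}\circ J\iota_Q=\iota_I\circ\gamma_E.
\end{equation}
Define $\phi^0=\id$ and $\phi^{m+1}=\gamma_{\cpt TJ^mB}\circ J\phi^m$, so that $\phi^m:J^m\cpt B\map\cpt J^mB$. By \eqref{class} and induction,
\begin{equation}\label{phi}
\phi^m\circ J^m\iota_B=\iota_{J^mB}.
\end{equation}

The Bott map is $\epsilon_A=\gamma_{\fT_0\prot A}\circ J\gamma_{A(0,1]}:J^2A\map\cpt A$. The group $\skk_i(A,B)$ is the direct limit of the sets of homotopy classes of $*$-homomorphisms $\alpha:J^nA\map\cpt B$ with $n\equiv i\pmod2$. The limit is taken along
$$\mathsf S\alpha=\mu\circ\cpt\alpha\circ\epsilon_{J^nA}.$$
The sum of $\alpha$ and $\alpha'$ is $\Ad w\circ\alpha+\Ad w'\circ\alpha'$, where $w,w'$ are isometries of $H$ with orthogonal ranges. The product of $\alpha:J^nA\map\cpt B$ and $\alpha':J^mB\map\cpt C$ is
$$\alpha\cdot\alpha'=\mu\circ\cpt\alpha'\circ\phi^m\circ J^m\alpha.$$
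A $*$-homomorphism $f:A\map B$ has the class $\langle f\rangle$ of $\iota_Bf$, and an extension $E$ as above has the odd class $\langle E\rangle$ of $\iota_I\gamma_E$.

The class $\langle\iota_A\rangle$ is invertible. Its inverse is $\id_{\cpt A}$, read as an element of $\skk_0(\cpt A,A)$. Indeed, the two products and the two units are all represented by maps $\Ad w\otimes\id_A$, where $w$ is an isometry $\CC\map H$ or $H\map H\otimes H$. Any two isometries of the same kind are joined by a strongly continuous path, which gives the required homotopies. Hence
\begin{equation}\label{stab}
\skk_*(A,B)\cong\skk_*(\cpt A,\cpt B),\qquad x\mapsto\langle\iota_A\rangle^{-1}\cdot x\cdot\langle\iota_B\rangle,
\end{equation}
is a multiplicative isomorphism. It sends $\langle f\rangle$ to $\langle\cpt f\rangle$ and, by \eqref{class}, $\langle E\rangle$ to $\langle\cpt E\rangle$.

\subsection{Construction of the character}
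Let $\delta^n_A\in\HL_n(A,J^nA)$ be the composite of the boundary classes of the extensions $TA,TJA,\dots,TJ^{n-1}A$, with $\delta^0_A=1$. The naturality of boundary classes gives
\begin{equation}\label{nat}
[J^nf]\,\delta^n_A=\delta^n_B\,[f]\quad\text{for }f:A\map B,\qquad[\gamma_E]\,\delta^1_Q=\partial_E.
\end{equation}
Applying these to the two factors of $\epsilon_A$ yields $[\epsilon_A]\delta^2_A=\beta_A$. Choose $\lambda\in\CC$ with $\lambda^2=c$. Then Proposition \ref{scalar} reads
\begin{equation}\label{per}
\lambda^2\,[\epsilon_A]\,\delta^2_A=[\iota_A].
\end{equation}

\begin{thm}\label{main}
For separable $\sC$-algebras $A,B$ there are additive maps
$$\ch^\biv_*:\skk_*(A,B)\cong\skk_*(\cpt A,\cpt B)\map\HL_*(\cpt A,\cpt B),\qquad *\in\ZZ/2,$$
such that
$$\ch^\biv(x\cdot y)=\ch^\biv(y)\,\ch^\biv(x),\qquad\ch^\biv\langle f\rangle=[\cpt f],\qquad\ch^\biv\langle E\rangle=\lambda\,\partial_{\cpt E}$$
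for all composable classes $x,y$, all $*$-homomorphisms $f$ and all extensions $E$ with a cpc section. In particular, $\ch^\biv_*$ is natural in both variables.
\end{thm}

\begin{proof}
Suppose first that $[\iota_B]$ is invertible. For $\alpha:J^nA\map\cpt B$ we define
$$\kappa(\alpha)=\lambda^n\,[\iota_B]^{-1}\,[\alpha]\,\delta^n_A\in\HL_n(A,B).$$
We shall repeatedly use the following consequence of Lemma \ref{inner}(c): for every $g:D\map\cpt B$,
\begin{equation}\label{cancel}
[\mu][\cpt g][\iota_D]=[\mu][\iota_{\cpt B}][g]=[g].
\end{equation}

If $\alpha$ and $\alpha'$ are homotopic, then $[\iota_{\cpt B}][\alpha]=[\iota_{\cpt B}][\alpha']$ by Proposition \ref{dyadic}. Hence $[\alpha]=[\alpha']$ by Lemma \ref{inner}(c). Next, \eqref{per} for $J^nA$ and \eqref{cancel} give
$$\lambda^2[\mathsf S\alpha]\,\delta^{n+2}_A=\lambda^2[\mu][\cpt\alpha][\epsilon_{J^nA}]\,\delta^2_{J^nA}\,\delta^n_A=[\mu][\cpt\alpha][\iota_{J^nA}]\,\delta^n_A=[\alpha]\,\delta^n_A,$$
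so $\kappa(\mathsf S\alpha)=\kappa(\alpha)$. Thus $\kappa$ is well defined on $\skk_*(A,B)$. It is additive by Lemma \ref{inner}(a) and (b). By definition it sends $\langle f\rangle$ to $[f]$, and by \eqref{nat} it sends $\langle E\rangle$ to $\lambda\partial_E$.

Now let $\alpha':J^mB\map\cpt C$, where $[\iota_C]$ is invertible as well. By \eqref{nat},
$$[\alpha\cdot\alpha']\,\delta^{n+m}_A=[\mu][\cpt\alpha'][\phi^m]\,\delta^m_{\cpt B}\,[\alpha]\,\delta^n_A.$$
By \eqref{nat}, \eqref{phi} and \eqref{cancel},
$$[\mu][\cpt\alpha'][\phi^m]\,\delta^m_{\cpt B}\,[\iota_B]=[\mu][\cpt\alpha'][\iota_{J^mB}]\,\delta^m_B=[\alpha']\,\delta^m_B.$$
Together these say that
$$[\alpha\cdot\alpha']\,\delta^{n+m}_A=[\alpha']\,\delta^m_B\,[\iota_B]^{-1}[\alpha]\,\delta^n_A.$$
Multiplying by $\lambda^{n+m}[\iota_C]^{-1}$ gives $\kappa(\alpha\cdot\alpha')=\kappa(\alpha')\kappa(\alpha)$.

For arbitrary $B$ the class $[\iota_{\cpt B}]$ is invertible, so $\kappa$ is defined on $\skk_*(\cpt A,\cpt B)$. Its composite with \eqref{stab} is the required map $\ch^\biv_*$.
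\end{proof}

\begin{rem}
The even part of $\ch^\biv_*$ is a functor that sends $\langle f\rangle$ to $[\cpt f]$. By the uniqueness clause of \cite[Proposition 1.2]{CunGen}, it is therefore the functor obtained in \cite{Mah}. The constant $c$ is nonzero, because $[\iota_\CC]\neq0$ by \cite[Theorem 6.25]{Mey}. It plays the role of the period $2\pi i$ in \cite{CunBott}. Dividing the odd part by $\lambda$ gives the normalization of \cite{Pus}, in which extensions go to their boundary classes and the product of two odd classes is preserved up to the factor $c$. None of the facts in this remark was used above.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AbaCor} B.~Abadie and G.~Corti\~nas, {\em Homotopy invariance through small stabilizations}, arXiv:1212.5901.

\bibitem{CunBiv} J.~Cuntz, {\em Bivariante $K$-Theorie f\"ur lokalkonvexe Algebren und der Chern--Connes-Charakter}, Doc. Math. 2 (1997), 139--182.

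\bibitem{CunGen} J.~Cuntz, {\em A general construction of bivariant $K$-theories on the category of $C^*$-algebras}, in Operator algebras and operator theory (Shanghai, 1997), Contemp. Math. 228, Amer. Math. Soc., 1998, 31--43.

\bibitem{CunBott} J.~Cuntz, {\em The image of Bott periodicity in cyclic homology}, arXiv:2206.04396.

\bibitem{CMR} J.~Cuntz, R.~Meyer and J.~Rosenberg, {\em Topological and bivariant $K$-theory}, Oberwolfach Seminars 36, Birkh\"auser, 2007.

\bibitem{DatMuk} A.~Datta and D.~Mukherjee, {\em Bivariant $K$-theory for bornological algebras}, arXiv:2611.28329.

\bibitem{GetJon} E.~Getzler and J.~D.~S.~Jones, {\em $A_\infty$-algebras and the cyclic bar complex}, Illinois J. Math. 34 (1990), 256--283.

\bibitem{Hig} N.~Higson, {\em Algebraic $K$-theory of stable $C^*$-algebras}, Adv. Math. 67 (1988), 1--140.

\bibitem{Lod} J.-L.~Loday, {\em Cyclic homology}, Grundlehren Math. Wiss. 301, Springer, 1992.

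\bibitem{Mah} S.~Mahanta, {\em Twisted $K$-theory, $K$-homology and bivariant Chern--Connes type character of some infinite dimensional spaces}, arXiv:1104.4835.

\bibitem{MahHom} S.~Mahanta, {\em Continuous homotopy invariance of bivariant local cyclic homology for $\sigma$-$C^*$-algebras}, arXiv:1202.1333.

\bibitem{Mey} R.~Meyer, {\em Local and analytic cyclic homology}, EMS Tracts in Mathematics 3, European Mathematical Society, 2007.

\bibitem{Pus} M.~Puschnigg, {\em Excision in cyclic homology theories}, Invent. Math. 143 (2001), 249--323.

\bibitem{Uuy} O.~Uuye, {\em Multiplicativity of the JLO-character}, arXiv:0910.0360.

\bibitem{Voi} C.~Voigt, {\em Equivariant local cyclic homology and the equivariant Chern--Connes character}, Doc. Math. 12 (2007), 313--359.

\end{thebibliography}

\end{document}
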